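\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Wp}{W^{1,p(\cdot)}}
\newcommand{\BVp}{\widetilde{\mathrm{BV}}\vphantom{\mathrm{BV}}^{p(\cdot)}}
\newcommand{\rp}{\varrho_{p(\cdot)}}
\newcommand{\rbv}{\varrho_{\BVp}}
\newcommand{\Cp}{C_{p(\cdot)}}
\newcommand{\Cbv}{C_{\BVp}}
\newcommand{\adm}{\mathcal{A}_{\BVp}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof of the equivalence of the variable exponent
BV-Sobolev and Sobolev capacities}
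\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hakkarainen and Nuortio proved that the mixed BV-Sobolev capacity and the
Sobolev capacity vanish on the same sets when the variable exponent is
bounded and log-H\"older continuous. We give a short and self-contained
proof of this theorem, based on maximal dyadic cubes and the Poincar\'e
inequality for Lipschitz functions on a cube. It needs no coarea formula,
boxing inequality or reflexivity, and it does not separate the set where the
exponent equals one from its complement. The argument shows that the two
capacities are in fact comparable on all subsets of $\Rn$, with no decay
condition on the exponent at infinity.
\end{abstract}

\textbf{Keywords:} capacity, relaxation, variable exponent, dyadic cubes

\textbf{Mathematics subject classification 2020:} 46E35, 31B15, 26A45

\section{Introduction}

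Exceptional sets of Sobolev functions are measured by capacity. For variable
exponent spaces this theory was begun in \cite{HHKV}, and the monograph
\cite{DHHR} gives an account of it. The Sobolev capacity of a set
$E\subset\Rn$ is
\[
  \Cp(E)=\inf\int_{\Rn}|u|^{p(x)}+|\nabla u|^{p(x)}\,dx ,
\]
where $u$ ranges over the functions in $\Wp(\Rn)$ that are at least $1$ in
some open neighbourhood of $E$.

If $p$ attains the value $1$, a limit of Sobolev functions of bounded energy
may have jumps. Harjulehto, H\"ast\"o and Latvala \cite{HHL} introduced a
mixed BV-Sobolev space to accommodate such limits. Hakkarainen and Nuortio
\cite{HN} constructed a mixed space by relaxing the energy, and showed that
it gives rise to a Choquet capacity $\Cbv$. Their main theorem
\cite[Theorem 6.1]{HN} says that, for bounded log-H\"older continuous $p$ and
any $E\subset\Rn$, the conditions $\Cp(E)=0$ and $\Cbv(E)=0$ are equivalent.
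For $p\equiv1$ the comparison of the two capacities goes back to Federer and
Ziemer \cite{FZ}; see \cite[Theorem 4.3]{HK} for metric spaces.

The proof in \cite{HN}, the only one known to us, has several layers. It uses
the identification of the relaxed space with the space of \cite{HHL}, which
involves weak compactness in the regions where $p$ stays away from $1$. The
problem is reduced to bounded sets by subadditivity. A level set of a test
function is selected by the coarea formula for BV functions and covered by
balls, using a version \cite[Lemma 4.2]{HK} of Gustin's boxing inequality
\cite{Gus}. Finally, two different constructions are carried out, according
to whether or not the infimum of $p$ on a ball is $1$.

In this article we replace all of these steps by one construction, which uses
the levels of the test function $u$ simultaneously. The
Calder\'on--Zygmund decompositions of the sets $\{u>t\}$ assign to each dyadic
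cube $Q$ an interval of levels $I_Q$, in such a way that the boxes
$Q\times I_Q$ are disjoint. The slope of a box, that is, its height divided by
its width, is controlled by the Poincar\'e inequality, and these estimates can
be added because the boxes are disjoint. The slopes of the boxes above a point
of $E$ define a radial Lipschitz function. A supremum of such functions is a
test function for $\Cp(E)$. We obtain
\[
  \Cbv(E)\le\Cp(E)\le C\,\Cbv(E)\qquad\text{for every }E\subset\Rn ,
\]
which contains the theorem of Hakkarainen and Nuortio.

The ingredients have antecedents. Applying an inequality to truncations
between disjoint pairs of levels is Maz'ya's method, see \cite{Haj}. Mal\'y,
Swanson and Ziemer \cite[Lemma 5.1]{MSZ} used truncation near a single level
and the Poincar\'e inequality to bound Hausdorff content by the $1$-capacity
without BV theory. The interval of levels at which a dyadic cube is maximal
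appears in Weigt's work \cite{Wei} on the variation of the dyadic maximal
function. For constant $p>1$, capacities are described by weights on dyadic
trees in \cite{ARSW}. The three lemmas of Section~\ref{sec:known} are
standard, and we include their proofs. The new argument is in
Section~\ref{sec:main}. No result of \cite{HN} is used.

\section{Preliminaries}

Throughout, $p:\Rn\to[1,\infty)$ satisfies $p^{+}:=\sup p<\infty$ and the
local log-H\"older condition
\begin{equation}\label{eq:log}
  |p(x)-p(y)|\le\frac{c}{\log(e+1/|x-y|)}\qquad\text{for all }x\ne y .
\end{equation}
In \cite{HN} a decay condition at infinity is assumed in addition; we do not
need it. The letter $C$ denotes constants that depend only on $n$, $p^{+}$
and $c$, unless stated otherwise.

We write $\rp(f):=\int_{\Rn}|f|^{p(x)}dx$. Since $p^{+}<\infty$, the space
$\Lp(\Rn)$ consists of the measurable $f$ with $\rp(f)<\infty$, and
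$f_i\to f$ in $\Lp(\Rn)$ means that $\rp(f_i-f)\to0$. Such a sequence also
converges in $L^1_{\mathrm{loc}}(\Rn)$. A function lies in $\Wp(\Rn)$ if it
and its weak derivatives lie in $\Lp(\Rn)$. The following notions are those of
\cite[Definitions 4.1 and 5.1]{HN}.

\begin{definition}\label{def:cap}
The \emph{relaxed energy} of $u\in\Lp(\Rn)$ is
\[
  \rbv(u):=\inf\Big\{\liminf_{i\to\infty}\rp(\nabla u_i)\Big\},
\]
where $(u_i)$ ranges over the sequences of locally Lipschitz functions that
converge to $u$ in $\Lp(\Rn)$. For $E\subset\Rn$, let $\adm(E)$ be the class
of $u\in\Lp(\Rn)$ of finite relaxed energy such that $0\le u\le1$ and $u=1$ in
an open set containing $E$. The \emph{mixed capacity} of $E$ is
\[
  \Cbv(E):=\inf\big\{\rp(u)+\rbv(u):u\in\adm(E)\big\}.
\]
\end{definition}

Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$,
the concentric cube of side length $3\ell(Q)$ is $3Q$, and $\fint_Q$ is the
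mean value over $Q$. The dyadic cubes are the sets $2^k(m+[0,1)^n)$ with
$k\in\mathbb Z$ and $m\in\mathbb Z^n$. We use the Poincar\'e inequality in the
form
\begin{equation}\label{eq:poincare}
  \fint_Q\fint_Q|f(x)-f(y)|\,dx\,dy\le n\,\ell(Q)\fint_Q|\nabla f|\,dx ,
\end{equation}
where $f$ is Lipschitz on $Q$. It follows from the fundamental theorem of
calculus by moving from $x$ to $y$ one coordinate at a time.

\section{Variable exponent Sobolev functions: known results}\label{sec:known}

Condition \eqref{eq:log} enters only through the following substitute for
Jensen's inequality. It is a variant of an estimate of Diening \cite{Die}.

\begin{lemma}\label{lem:jensen}
Let $Q$ be a cube, let $f\ge0$ be measurable and let $A\ge1$. Suppose that
$1\le b\le A/\ell(Q)$ and $b\le A\fint_Qf\,dy$. Then
\[
  b^{p(x)}\le C\fint_Qf(y)^{p(y)}\,dy\qquad\text{for all }x\in3Q,
\]
where $C$ depends also on $A$.
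\end{lemma}

\begin{proof}
Let $q:=\inf_{3Q}p$. Considering the cases $2Af(y)\le b$ and $2Af(y)>b\ge1$,
we see that
\[
  2Af(y)\le b+b^{1-q}\big(2Af(y)\big)^{p(y)}\qquad\text{for }y\in Q.
\]
The left side has mean value at least $2b$, so
$b^q\le(2A)^{p^{+}}\fint_Qf(y)^{p(y)}dy$. Let $d:=3\sqrt n\,\ell(Q)$. Then
$b\le3\sqrt nA(e+1/d)$, and $0\le p(x)-q\le c/\log(e+1/d)$ by \eqref{eq:log}.
Hence $b^{p(x)-q}\le(3\sqrt nAe)^c$, and the claim follows.
\end{proof}

The next lemma is the usual approximation by averages, compare
\cite[Chapter 9]{DHHR}. As in \cite{HN}, it gives the easy half of the
theorem.

\begin{lemma}\label{lem:approx}
If $u\in\Wp(\Rn)$ and $0\le u\le1$, then $\rbv(u)\le\rp(\nabla u)$.
\end{lemma}

\begin{proof}
We find Lipschitz functions that tend to $u$ in $\Lp(\Rn)$ and whose energies
tend to $\rp(\nabla u)$. With $\eta_j(x):=\min\{1,(j-|x|)^{+}\}$, dominated
convergence gives $\rp(\eta_ju-u)\to0$ and
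$\rp(\nabla(\eta_ju))\to\rp(\nabla u)$. We may therefore assume that $u$ has
compact support.

For $0<r<1$ let $f_r(x)$ be the mean value of $f$ over the cube with centre
$x$ and side length $r$. Then $u_r$ is $(n/r)$-Lipschitz and
$\nabla u_r=(\nabla u)_r$. Applying Lemma~\ref{lem:jensen} with $A=n$ and
$b=|\nabla u_r(x)|$ at the points where $b\ge1$, we get
\[
  |\nabla u_r(x)|^{p(x)}\le1+C\big(|\nabla u|^{p(\cdot)}\big)_r(x)
  \qquad\text{for a.e. }x.
\]
The right side converges in $L^1_{\mathrm{loc}}(\Rn)$ as $r\to0$. The
functions $u_r$ take values in $[0,1]$ and vanish outside a fixed ball, and
$u_r\to u$ and $\nabla u_r\to\nabla u$ almost everywhere. By Vitali's
convergence theorem, $\rp(u_r-u)\to0$ and $\rp(\nabla u_r)\to\rp(\nabla u)$.
\end{proof}

Finally, a common bound for gradients passes to a countable supremum, compare
\cite[Section 4.7.1, Lemma 2]{EG}.

\begin{lemma}\label{lem:sup}
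Let $g,h\in\Lp(\Rn)$ and let $v_1,v_2,\ldots$ be Lipschitz functions with
$0\le v_j\le h$ and $|\nabla v_j|\le g$ almost everywhere. Then
$v:=\sup_jv_j$ belongs to $\Wp(\Rn)$ and $|\nabla v|\le g$ almost everywhere.
\end{lemma}

\begin{proof}
The Lipschitz functions $\max\{v_1,\ldots,v_k\}$ obey the same bounds and tend
to $v$ in $\Lp(\Rn)$. Hence
$|\int v\operatorname{div}\varphi\,dx|\le\int|\varphi|\,g\,dx$ for all
$\varphi\in C_c^\infty(\Rn;\Rn)$. By the duality of $L^1$ and $L^\infty$ for
the measure $g\,dx$, the distributional gradient of $v$ equals $g\sigma$ for a
measurable vector field $\sigma$ with $|\sigma|\le1$.
\end{proof}

\section{Comparison of mixed capacity and Sobolev capacity}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p:\Rn\to[1,\infty)$ be bounded and satisfy \eqref{eq:log}. There is a
constant $C=C(n,p^{+},c)$ such that
\[
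  \Cbv(E)\le\Cp(E)\le C\,\Cbv(E)
\]
for every $E\subset\Rn$. In particular, $\Cp(E)=0$ if and only if
$\Cbv(E)=0$.
\end{theorem}

\begin{proof}
If $u$ is a test function for $\Cp(E)$, apply Lemma~\ref{lem:approx} to
$\min\{u^{+},1\}$. This gives the first inequality. For the second, let
$E\ne\varnothing$ and $u\in\adm(E)$, and let $U\supset E$ be an open set in
which $u=1$. We have to show that $\Cp(E)\le C(\rp(u)+\rbv(u))$.

\medskip
\emph{Step 1: disjoint boxes.}
For $t\in[\frac12,1)$, call a dyadic cube $Q$ \emph{$t$-dense} if
$|Q\cap\{u>t\}|>2^{-n-1}|Q|$. Since
$|\{u>\frac12\}|\le2^{p^{+}}\rp(u)<\infty$, the size of such cubes is bounded
independently of $t$. Let $\cQ_t$ be the family of maximal $t$-dense cubes.
These are pairwise disjoint. They cover $U$, because every dyadic cube inside
$U$ is $t$-dense. The parent of a maximal cube is not $t$-dense, so
\begin{equation}\label{eq:density}
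  2^{-n-1}|Q|<|Q\cap\{u>t\}|\le\tfrac12|Q|\qquad\text{for }Q\in\cQ_t .
\end{equation}
For each dyadic cube $Q$ set
\[
  I_Q:=\{t\in[\tfrac12,1):Q\in\cQ_t\},\qquad b_Q:=\frac{|I_Q|}{\ell(Q)} .
\]
The set $I_Q$ is an interval, possibly empty. Indeed, the property that $Q$ is
$t$-dense persists when $t$ decreases, and the property that no ancestor of
$Q$ is $t$-dense persists when $t$ increases. As each $\cQ_t$ is a disjoint
cover of $U$,
\begin{equation}\label{eq:boxes}
  \text{the boxes $Q\times I_Q$ are pairwise disjoint and cover
  $U\times[\tfrac12,1)$.}
\end{equation}
Define
\[
  g:=\sup_Qb_Q\chi_{3Q},\qquad V:=\bigcup_{R\in\cQ_{1/2}}3R .
\]
If $b_Q>0$, then $Q$ is $\frac12$-dense and hence $3Q\subset V$. By
\eqref{eq:density},
\begin{equation}\label{eq:V}
  |V|\le3^n2^{n+1}|\{u>\tfrac12\}|\le C\rp(u).
\end{equation}

\medskip
\emph{Step 2: the energy of $g$.}
Let $u_i$ be locally Lipschitz functions with $u_i\to u$ in $\Lp(\Rn)$. Fix a
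cube $Q$ with $b_Q\ge1$ and let $T(s):=|I_Q\cap(-\infty,s)|$. Up to an
additive constant, $T$ is the truncation at the endpoints of $I_Q$. By
Fubini's theorem and \eqref{eq:density},
\begin{align*}
  \fint_Q\fint_Q|T(u(x))-T(u(y))|\,dx\,dy
  &=2\int_{I_Q}\frac{|Q\cap\{u>t\}|}{|Q|}\,
               \frac{|Q\cap\{u\le t\}|}{|Q|}\,dt\\
  &>2^{-n-1}|I_Q| .
\end{align*}
Since $T\circ u_i\to T\circ u$ in $L^1(Q)$, the same lower bound holds for
$T\circ u_i$ when $i$ is large. We have
$|\nabla(T\circ u_i)|=|\nabla u_i|\chi_{\{u_i\in I_Q\}}$ almost everywhere, so
for these $i$ the Poincar\'e inequality \eqref{eq:poincare} yields
\[
  b_Q\le2^{n+1}n\fint_Q|\nabla u_i|\chi_{\{u_i\in I_Q\}}\,dx .
\]
Also $1\le b_Q\le1/\ell(Q)$. Lemma~\ref{lem:jensen} with $A=2^{n+1}n$ now gives
\[
  \int_{3Q}b_Q^{p(x)}\,dx
  \le C\liminf_{i\to\infty}\int_{Q\cap\{u_i\in I_Q\}}|\nabla u_i|^{p(x)}\,dx .
\]
For each fixed $i$ the sets $Q\cap\{u_i\in I_Q\}$ are pairwise disjoint by
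\eqref{eq:boxes}. Summing over $Q$ and using Fatou's lemma for series, we
obtain
\[
  \rp(g)\le|V|+\sum_{Q:\,b_Q\ge1}\int_{3Q}b_Q^{p(x)}\,dx
  \le|V|+C\liminf_{i\to\infty}\rp(\nabla u_i).
\]
Here the term $|V|$ accounts for the set where $0<g\le1$. Neither $g$ nor $V$
depends on the sequence $(u_i)$, and therefore
\begin{equation}\label{eq:g}
  \rp(g)\le|V|+C\rbv(u).
\end{equation}

\medskip
\emph{Step 3: the test function.}
Let $\psi(s):=\min\{1,(2-2s)^{+}\}$. For $x\in U$ define the radial function
\[
  v_x(y):=4\sum_{Q\ni x}|I_Q|\,\psi\Big(\frac{|y-x|}{\ell(Q)}\Big),
\]
where the sum runs over the dyadic cubes containing $x$. The interval $I_Q$ is
empty when $Q$ is large, and also when the parent of $Q$ lies in $U$. Thus the
sum is finite and $v_x$ is Lipschitz. By \eqref{eq:boxes} we have
$\sum_{Q\ni x}|I_Q|=\frac12$, and the term of $Q$ vanishes outside $3Q$. Hence
\[
  v_x(x)=2\qquad\text{and}\qquad0\le v_x\le2\chi_V .
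\]
The gradient of the term of $Q$ has length $8b_Q$ in the annulus
\[
  \{y:\tfrac12\ell(Q)<|y-x|<\ell(Q)\}\subset3Q
\]
and vanishes almost everywhere outside it. These annuli are pairwise disjoint,
because $x$ lies in only one dyadic cube of each size. Consequently
$|\nabla v_x|\le8g$ almost everywhere.

The open sets $\{v_x>1\}$ cover $U$, and so do countably many of them, say
those given by $x_1,x_2,\ldots$ The function $v:=\sup_jv_{x_j}$ satisfies
$v>1$ in $U$ and $0\le v\le2\chi_V$. By Lemma~\ref{lem:sup} it belongs to
$\Wp(\Rn)$, with $|\nabla v|\le8g$. From \eqref{eq:V} and \eqref{eq:g} we
conclude that
\[
  \Cp(E)\le2^{p^{+}}|V|+8^{p^{+}}\rp(g)\le C\big(\rp(u)+\rbv(u)\big).
  \qedhere
\]
\end{proof}

\begin{remark}
If $u$ is a characteristic function, all the families $\cQ_t$ coincide and
each nonempty box has slope $1/(2\ell(Q))$. The construction then reduces to a
dyadic form of the covering used in the boxing inequality. In general, slopes
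of order $1/\ell(Q)$ are too steep where $p>1$, and \cite{HN} uses a second
construction there. The factor $|I_Q|$ adapts the slope to $u$, which is why
one construction suffices for all values of the exponent.
\end{remark}

\end{document}
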